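\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\gb}{{\overline g}}
\newcommand{\gh}{{\widehat g}}
\newcommand{\gt}{{\widetilde g}}
\newcommand{\Ph}{{\widehat P}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Global properties of renormalized volume functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

Renormalizing the volume of an asymptotically hyperbolic Einstein (AHE)
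metric produces a global invariant together with a sequence of local
curvature quantities. Chang, Fang and Graham \cite{CFG} expressed the first
as an integral of one of the second over a totally geodesic
compactification. They also showed that Einstein metrics are local extrema
of the associated functionals. Here we remove the hypothesis on the
compactification, and we study whether the local extrema are global.

Let $(X^{n+1},g_+)$ be AHE with smooth conformal infinity $(M,[g])$,
$n\geq3$. Near $M=\pa X$ one can write $g_+=r^{-2}(dr^2+g_r)$ with $g_0=g$.
The renormalized volume $V_{g_+}$ is the constant term in the expansion of
$\Vol_{g_+}(\{r>\ep\})$. It depends on the representative $g$ only when $n$
is even \cite{G1}. The renormalized volume coefficient $v^{(2k)}(g)$ is the
coefficient of $r^{2k}$ in the formally determined even expansion of
$(\det g_r/\det g)^{1/2}$. We put $v_k=(-2)^kv^{(2k)}$. If $k\leq2$ or $g$ is
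locally conformally flat, then $v_k=\sigma_k(g^{-1}P)$, where $P$ is the
Schouten tensor. In even dimensions one must in general take $k\leq n/2$,
but for conformally Einstein metrics every $k$ is allowed \cite{FG}.

\begin{theorem}\label{anycomp}
Let $n\geq 3$ be odd, let $g_+$ be AHE, and let $\gb$ be any smooth
compactification of $g_+$. Write $g$ for the induced metric on $M$ and $Hg$
for the second fundamental form, with $H=1$ for the Euclidean unit ball.
Then
$$
\frac{V_{g_+}}{C_{n+1}}=\int_Xv^{(n+1)}(\gb)\,dv_{\gb}
-\sum_{j=0}^{(n-1)/2}\frac{1}{n-2j}\binom{n-j}{\frac{n+1}2}
\int_M\Big(\frac H2\Big)^{n-2j}v^{(2j)}(g)\,dv_g,
$$
where $C_{n+1}=2^{n+1}\big/\binom{n+1}{(n+1)/2}$.
\end{theorem}

The boundary is automatically umbilic, so nothing is assumed about $\gb$.
The case $H=0$ is Theorem 1.1 of \cite{CFG}. Our argument includes a new
proof of it which avoids $Q$-curvature and scattering theory. For the flat
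ball the formula gives $V=4\pi^2/3$ if $n=3$ and $V=-8\pi^3/15$ if $n=5$.
When $n=3$ it can also be obtained from Anderson's identity \cite{An} and
the Gauss--Bonnet theorem. The boundary term is the analogue for $v_k$ of
the one found for $\sigma_k$ by S. Chen \cite{Ch}; see also \cite{CW}.

We turn to the functionals $\cF_k(g)=\int_Mv_k(g)\,dv_g$ of \cite{CF}. Let
$(M^n,g)$ be a closed connected Einstein manifold of unit volume, with
$\Ric=2a(n-1)g$ and $a\neq0$, and let $1\leq k\leq n$. For $\gh=e^{2\om}g$
put $g_s=e^{2s\om}g$ and
$$
D_k(\gh)=\int_0^1\!\!\int_M\om\,v_k(g_s)\,dv_{g_s}\,ds .
$$
If $n\neq2k$, then $D_k(\gh)=(\cF_k(\gh)-\cF_k(g))/(n-2k)$. If $n=2k$, then
$D_k(\gh)=(-2)^k(V_{g_+}(\gh)-V_{g_+}(g))$ for any AHE metric having
$(M,[g])$ as a component of its conformal infinity. The critical points of
$D_k$ among unit volume metrics are those with $v_k$ constant. Theorems 1.2
and 1.3 of \cite{CFG} say that $a^{k-1}D_k$ has a nondegenerate local minimum
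at $g$ among such metrics, unless $(M,g)$ is a round sphere. For $n=2k$ this
was also proved in \cite{GMS}.

For a global statement we use the sign conditions of fully nonlinear
elliptic theory. The principal part of the conformal linearization of
$v_{j+1}$ is given by a symmetric 2-tensor $T_j$, defined in \eqref{Tdef}.
In the conformally flat case it is the $j$-th Newton tensor of $P$. Call
$\gh$ {\it $k$-elliptic} if $a^jT_j(\gh)\geq0$ for $1\leq j\leq k-1$. Write
$\Ph$ for the Schouten tensor of $\gh$, and
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ for the G\aa rding cone.

\begin{theorem}\label{global}
Suppose that $a<0$ and that $\gh=e^{2\om}g\neq g$ has unit volume. Then
$(-1)^{k-1}D_k(\gh)>0$ in each of the following cases.
\begin{enumerate}
\item $1\leq k\leq n$, $\gh$ is $k$-elliptic, and either $\Ph\leq0$ or, more
generally, $|d\om|_g^2\leq2|a|$. In this case
$$
(-1)^{k-1}D_k(\gh)\geq\frac{|a|^{k-1}}{2k}\binom{n-1}{k-1}
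\int_Me^{(n-2k)\om}|d\om|^2_g\,dv_g .
$$
\item $k\leq3$, $n\geq2k$, and $-g^{-1}\Ph\in\Gamma_k$.
\item $g$ has constant curvature, $n\geq4k-2$, and $-g^{-1}\Ph\in\Gamma_k$.
\end{enumerate}
\end{theorem}

Cases (1) and (2) place no restriction on the Weyl tensor. In particular,
for $n=4$ and $n=6$ a negative Einstein metric maximizes the renormalized
volume on the whole negative G\aa rding cone. Uniqueness of critical points
requires less, and for the renormalized volume it requires no sign
condition on $\gh$.

\begin{theorem}\label{unique}
Suppose that $a<0$ and that $\gh\in[g]$ has unit volume and $v_k(\gh)$
constant. If $n=2k$, then $\gh=g$. For any other $k\leq n$, the same holds
provided that $(-1)^jv_j(\gh)\geq0$ for $1\leq j\leq k-1$.
\end{theorem}

The earlier global results known to us for $k\geq2$ concern $a>0$, in
situations where $v_k=\sigma_k$. Viaclovsky \cite{V} and Guan--Wang
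\cite{GW} treated the conformally flat case. Gursky--Streets \cite{GS1}
proved uniqueness for $k=2$, $n=4$, and in \cite{GS2} proposed an extension
to $v_{n/2}$. Wu \cite{W} recently proved uniqueness and the sharp
inequality for $k=2$, $n\geq5$ on all positive Einstein manifolds. These
results suggest that for $a>0$ the local extrema of \cite{CFG} are always
global among elliptic metrics. This is false, even when the Schouten tensor
is positive definite.

\begin{theorem}\label{counter}
There are a unit volume Einstein metric $g$ on $S^3\times S^3$ with $a>0$
and a unit volume metric $\gh\in[g]$ such that
$$
\Ph>0,\qquad v_j(\gh)>0,\quad T_{j-1}(\gh)>0\quad(1\leq j\leq6),
\qquad \cF_6(\gh)>\cF_6(g).
$$
\end{theorem}

By \cite{CFG}, this $g$ is a nondegenerate local maximum of $\cF_6$. It is
one of the metrics of B\"ohm \cite{Bo}. We leave open whether the gradient
bound in Theorem~\ref{global}(1) can be removed in general. We also do not
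settle the case $a>0$, $3\leq k\leq n/2$.

All four theorems rest on explicit formulas for the conformal change of an
Einstein metric, which we derive first.

\section{Conformal Change}\label{change}

Put $\rho=-r^2/2$, $g(\rho)=g_r$ and
$v(\rho)=(\det g(\rho)/\det g)^{1/2}\sim\sum v_k\rho^k$. Define
contravariant tensors $T_j$ by
\begin{equation}\label{Tdef}
T(\rho)=\frac{v(\rho)}{\rho}\int_0^\rho g(z)^{-1}dz\sim\sum_{j\geq0}T_j\rho^j .
\end{equation}
Thus $T_{k-1}=-L_{(k)}$ in the notation of \cite{CFG}. We use the variation
formula of \cite{ISTY,G2}, which holds whenever $v_k$ is defined
\cite[\S3]{CFG}:
\begin{equation}\label{var}
\pa_sv_k(g_s)=-\dive_{g_s}\big(T_{k-1}(g_s)\,d\om\big)-2k\om\,v_k(g_s).
\end{equation}

In this section $(M^n,g)$ is Einstein with $\Ric=2a(n-1)g$, $a\neq0$, and
need not be compact. Then $g(\rho)=(1+a\rho)^2g$ and $v_k(g)=\binom nka^k$.
Write
$$
\gh=e^{2\om}g=f^2g=u^{-2}g,\qquad y=|d\om|_g^2=|df|_{\gh}^2,\qquad
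p=\frac{y+2a}{2f}.
$$
The transformation law of the Schouten tensor takes the forms
\begin{equation}\label{schouten}
\Ph=(a-\tfrac12y)g-\nabla^2\om+d\om\otimes d\om
=(a-\tfrac12y)g+u^{-1}\nabla^2u,\qquad
\widehat\nabla^2f=p\gh-f\Ph .
\end{equation}
Fix a point of $M$ and set
$$
Z_1=1+\rho u^2(a-\tfrac12y),\quad Z_2=\rho u^2\sqrt y,\quad
S=Z_1^2+2aZ_2^2,\quad \theta=\int_0^{Z_2/Z_1}\frac{dz}{1+2az^2}.
$$
If $du\neq0$ at the point, let $e$ be the $\gh$-unit vector in the direction
of $\nabla u$, and let $c$ be the unit speed $g$-geodesic in this direction.
Let $E_\alpha$ be a $g$-orthonormal parallel normal frame along $c$. Let
$J(\theta)$ be the Jacobian, at distance $\theta$, of the $g$-normal
exponential map of the level hypersurface of $u$. For an endomorphism $A$,
we write $A^\perp$ for its compression to $e^\perp$.

\begin{proposition}\label{jacobi}
Let $v_j$ and $T_j$ refer to $\gh$, and use $\gh$ to raise and lower indices.
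\begin{enumerate}
\item One has $\gh(\rho)=\gh(A\,\cdot,A\,\cdot)$, where
$$
A''+\cR A=0,\qquad A(0)=I,\qquad A'(0)=\gh^{-1}\Ph .
$$
If $du=0$, then $\cR=0$. Otherwise $\cR$ is symmetric, $\cR e=0$, and on
$e^\perp$ the matrix of $\cR(\rho)$ is
$\theta'(\rho)^2W(E_\alpha,\dot c,E_\beta,\dot c)$, where the Weyl tensor $W$
of $g$ is evaluated at $c(\theta(\rho))$.
\item If $du\neq0$, then
\begin{equation}\label{w}
w(\rho):=T(\rho)(e,e)=\det A^\perp=S^{(n-1)/2}J(\theta).
\end{equation}
\item For $j\geq1$,
\begin{equation}\label{mink}
\dive_{\gh}(T_{j-1}\,df)=(n-j+1)\,p\,v_{j-1}-jf\,v_j .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The ambient metric of $g$ is
$\gt=2\rho\,dt^2+2t\,dt\,d\rho+t^2g(\rho)$. In terms of $\sigma=t(1+a\rho)$
and $\tau=t(1-a\rho)$ it is the product of a line and a cone:
$$
\gt=\tfrac1{2a}(d\sigma^2-d\tau^2)+\sigma^2g .
$$
Hence $d\tau$ is parallel, and the curvature tensor of $\gt$ is $\sigma^2W$,
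pulled back from $M$. One obtains $\gh(\rho)$ by passing to new homogeneous
coordinates $(t,x,\rho)$ in which
$\gt=2\rho\,dt^2+2t\,dt\,d\rho+t^2\gh(\rho)$ and $\sigma=\tau=tf$ at
$\rho=0$; see \cite{FG}. We use these coordinates from now on. The
$\rho$-lines are null geodesics, $\widetilde\nabla(t\pa_t)$ is the identity,
and $\gh{}'(0)=2\Ph$.

The function $\tau$ is affine along geodesics and $|d\tau|^2=-2a$, so
$\tau=t(f-\rho p)$. Computing $|t\pa_t|^2$ in both coordinate systems gives
$\sigma^2=\tau^2+4a\rho t^2=t^2f^2S$. Now follow a $\rho$-line with $t=1$.
Its projection to the factor $M$ of the cone is a reparametrized geodesic,
along which $\sigma^2$ times the velocity is parallel. The equations
$\gt(\pa_\rho,\pa_i)=0$ show that the initial velocity is $u\nabla u$. So the
projection is constant if $du=0$, and is $c(\theta(\rho))$ otherwise, since
$\theta'=u^2\sqrt y/S$.

The $\pa_i$ are Jacobi fields spanning the bundle
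$\pa_\rho^\perp/\langle\pa_\rho\rangle$. Trivialize this bundle by parallel
transport and let $A$ be the matrix of the $\pa_i$. If $du\ne0$, the fields
$\sigma^{-1}E_\alpha$ are parallel and span $e^\perp$. A vector orthogonal to
all of them projects to a multiple of $\dot c$. The Jacobi equation
therefore gives (1).

The matrix $B=A\int_0^\rho(A^*A)^{-1}$ solves the same equation, with
$B(0)=0$ and $B'(0)=I$. As $\cR e=0$, we have $Be=\rho e$, that is,
\begin{equation}\label{Te}
T(\rho)e=(\det A)\,A^{-1}e .
\end{equation}
Cramer's rule gives $w=\det A^\perp$. A Jacobi field $\pa_i$ initially
tangent to the level hypersurface projects to a field along $c$ whose normal
part is the corresponding Jacobi field of the normal exponential map.
Lengths of such fields acquire the factor $\sigma/f=S^{1/2}$. This proves
(2).

Finally, put $\xi=\gh(\rho)^{-1}d(f-\rho p)$. Then
$$
\widetilde\nabla\tau=-p\,\pa_t+t^{-1}(f+\rho p)\pa_\rho+t^{-1}\xi .
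$$
Along a $\rho$-line, $\widetilde\nabla\tau+p\,t\pa_t$ is parallel modulo
$\pa_\rho$. Hence $A\xi=\widehat\nabla f$, and $v\xi=T(\rho)df$ by
\eqref{Te}. The volume form of $\gt$ is
$t^{n+1}v(\rho)\,dt\,d\rho\,dv_{\gh}$, so the equation
$\widetilde\Delta\tau=0$ reads
$\dive_{\gh}(T(\rho)df)=npv-(f+\rho p)v'$. This is (3).
\end{proof}

Where $\cR=0$, the $v_j$ and $T_j$ are the elementary symmetric functions
and Newton tensors of $\gh^{-1}\Ph$. Since $\cR$ is trace-free, the same is
always true of $v_1$, $v_2$, $T_1$ and $T_2(e,e)$. Identity \eqref{mink} is an
analogue of the Hsiung--Minkowski formulas; its case $j=2$ is used in
\cite{W}.

The next result integrates the second variation along the segment $g_s$, a
path used for $\sigma_{n/2}$ by Brendle--Viaclovsky \cite{BV}. The point is
that the integrand can be expressed through the endpoint $\gh$ alone. Put
$$
m=n-2k,\qquad Y_s=e^{2ks\om}T_{k-1}(g_s)\,d\om,\qquad
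q_j=e^{2(j+1)\om}T_j(\gh)(d\om,d\om).
$$

\begin{proposition}\label{energy}
For $1\leq k\leq n$,
\begin{gather}
e^{2k\om}v_k(\gh)=v_k(g)-\int_0^1e^{-ms\om}\dive_g(e^{ms\om}Y_s)\,ds,
\label{flux}\\
d\om(Y_s)=\sum_{j=0}^{k-1}\binom{n-1-j}{k-1-j}s^j
\big[(1-s)(a+\tfrac12sy)\big]^{k-1-j}q_j .\label{binom}
\end{gather}
If $M$ is closed, then, reading $(e^{m\om}-1)/m$ as $\om$ when $m=0$,
\begin{equation}\label{D}
D_k(\gh)=v_k(g)\int_M\frac{e^{m\om}-1}{m}\,dv_g+E_k,\quad
E_k=\int_M\int_0^1(1-s)\,d\om(Y_s)\,ds\;e^{m\om}dv_g .
\end{equation}
\end{proposition}

\begin{proof}
Let $F_s=e^{2ks\om}v_k(g_s)$. By \eqref{var},
$\pa_sF_s=-e^{-ms\om}\dive_g(e^{ms\om}Y_s)$, which gives \eqref{flux}. For
$m\neq0$, multiplying \eqref{flux} by $e^{m\om}$ and integrating by parts
gives \eqref{D}. For $m=0$, use $D_k=\int_0^1\int_M\om F_s\,dv_g\,ds$ and
$\pa_s\int_M\om F_s\,dv_g=\int_Md\om(Y_s)\,dv_g$.

Both sides of \eqref{binom} are unchanged when a constant is added to $\om$,
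and vanish where $d\om=0$. So assume $\om=0$ and $d\om\neq0$ at the point.
By \eqref{w}, $w$ is a homogeneous function of degree $n-1$ of
$Z=(Z_1,Z_2)$. This function depends only on the oriented level
hypersurface, so it is the same for all $g_s$, $s>0$. With
$\beta=(1-s)(a+\frac12sy)$, the pair $Z^s$ belonging to $g_s$ satisfies
$Z^s(\rho)=(1+\beta\rho)\,Z\big(s\rho/(1+\beta\rho)\big)$. Therefore
$$
w^s(\rho)=(1+\beta\rho)^{n-1}\,w\big(s\rho/(1+\beta\rho)\big).
$$
Taking the coefficient of $\rho^{k-1}$ and multiplying by $y$ gives
\eqref{binom}.
\end{proof}

\section{Renormalized Volume}\label{renormvol}

\begin{proof}[Proof of Theorem~\ref{anycomp}]
We apply \S\ref{change} to $g_+$, in dimension $n+1=2k$ and with
$a=-\frac12$. Extend the geodesic defining function $r$ of $g$ to a positive
function on the interior of $X$. Then $\gb=e^{2\phi}\gb_0$, where
$\gb_0=r^2g_+$, and on $M$ we have $\phi=0$ and $\pa_r\phi=-H$. In this
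proof $v(\rho)$ denotes the actual function $(\det g_r/\det g)^{1/2}$ of
$\rho=-r^2/2\leq0$. It is smooth in $r$ and equals
$\sum_{j<k}v_j(g)\rho^j+O(r^{n+1})$; see \cite[\S2]{CFG} and \cite{G1}. In
particular it is $C^{k-1}$ in $\rho$ up to $\rho=0$.

Consider a metric $e^{2\varphi}\gb_0$ with $\varphi=0$ and
$\pa_r\varphi=-h$ on $\{r=\ep\}$, for small $\ep$. This hypersurface is a
level set of $u=e^{-\varphi}/r$. On it $\sqrt y=1-\ep h$ and
$$
J(\theta)=e^{n\theta}\,\frac{v(-\ep^2e^{-2\theta}/2)}{v(-\ep^2/2)},\qquad
S^{1/2}e^{\pm\theta}=Z_1\pm Z_2=1-\frac{\rho}{2\ep^2}(1\mp\sqrt y)^2 .
$$
So \eqref{w} becomes
\begin{equation}\label{wbdry}
w(\rho)=\frac{(1-\rho h^2/2)^n}{v(-\ep^2/2)}\;
v\left(\frac{\rho(1-\ep h/2)^2-\ep^2/2}{1-\rho h^2/2}\right).
\end{equation}

First take $\varphi=0$, so that $\om=\log r$ and $y=1$ near $M$. Integrate
\eqref{flux} over $\{r>\ep\}$. By \eqref{binom} and \eqref{wbdry} there are
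constants $c_j$ such that
$$
\int_{r>\ep}v_k(\gb_0)\,dv_{\gb_0}-v_k(g_+)\Vol_{g_+}(\{r>\ep\})
=\sum_{j<k}c_j\,\ep^{2j-n}\int_M(\pa_\rho^jv)(-\ep^2/2)\,dv_g .
$$
The right side is a combination of odd powers of $\ep$ plus $o(1)$. Comparing
constant terms and using $v_k(g_+)=(-2)^{-k}\binom{2k}k$ proves the theorem
for $\gb_0$.

Now let $\gb_s=e^{2s\phi}\gb_0$, with outward unit normal $\nu$. Take
$\varphi=s(\phi-\phi|_{r=\ep})$ near $M$ in \eqref{wbdry} and let $\ep\to0$.
It follows that on $M$, $T_{k-1}(\gb_s)(\nu,\nu)$ is the coefficient of
$\rho^{k-1}$ in $(1-\rho s^2H^2/2)^n\,v\big(\rho/(1-\rho s^2H^2/2)\big)$.
By \eqref{var},
\begin{align*}
\pa_s\int_Xv_k(\gb_s)\,dv_{\gb_s}&=-\int_MH\,T_{k-1}(\gb_s)(\nu,\nu)\,dv_g\\
&=-\sum_{j<k}\binom{n-j}{k}\int_MH\Big(-\frac{s^2H^2}2\Big)^{k-1-j}v_j(g)\,dv_g .
\end{align*}
Integrating over $0\leq s\leq1$ and multiplying by $(-2)^{-k}$ gives the
stated boundary term.
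\end{proof}

\section{Negative Scalar Curvature}\label{negative}

\begin{proof}[Proof of Theorem~\ref{global}]
We have $(e^{m\om}-1)/m<(e^{n\om}-1)/n$ wherever $\om\neq0$, and the right
side has integral zero. Since $(-1)^kv_k(g)>0$, \eqref{D} gives
$(-1)^{k-1}D_k>(-1)^{k-1}E_k$. So we must bound $(-1)^{k-1}E_k$ from below.

{\it Case} (1). At a maximum of $y$, \eqref{schouten} gives
$\Ph(\nabla\om,\nabla\om)=y(a+\frac12y)$. Thus $\Ph\leq0$ implies
$y\leq2|a|$. This bound gives $-(1-s)(a+\frac12sy)\geq|a|(1-s)^2$, while
ellipticity gives $(-1)^jq_j\geq0$. So every term of \eqref{binom} has the
sign $(-1)^{k-1}$. The term $j=0$, in which $q_0=y$, yields the stated
estimate.

{\it Cases} (2) {\it and} (3). We show that $(-1)^{k-1}E_k\geq0$. This is
clear for $k=1$, so let $k\geq2$. The claim does not involve the volume
normalization, so we rescale to $a=-\frac12$. Put $Q=-2g^{-1}\Ph\in\Gamma_k$
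and $d\nu=e^{m\om}dv_g$. Define $\mu_j$ and $\alpha_j$ by
$$
v_j(\gh)=(-2f^2)^{-j}\tbinom nj\,\mu_j,\qquad
\sigma_j(Q^\perp)=\tbinom{n-1}j\,\alpha_j .
$$
In both cases the remarks after Proposition~\ref{jacobi} show that, for
$j<k$, one has $\sigma_j(Q)=\binom nj\mu_j$ and
$T_j(e,e)=(-2f^2)^{-j}\binom{n-1}j\alpha_j$, and that $T_{j-1}$ is a Newton
tensor. For $1\leq j<k$ we claim that
\begin{equation}\label{newton}
0<\alpha_j\leq\frac k{k-j}\,\mu_j,\qquad
Q(e,e)\geq-\frac{n-k}k\,\frac{\alpha_j}{\alpha_{j-1}} .
\end{equation}
Positivity is a standard property of $\Gamma_k$. If $e$ is an eigenvector,
the second inequality follows from $\sigma_k(Q)>0$ and Newton's inequality
$\alpha_k/\alpha_{k-1}\leq\alpha_j/\alpha_{j-1}$. The first then follows from
$n\mu_j=(n-j)\alpha_j+jQ(e,e)\alpha_{j-1}$. The first inequality bounds the
eigenvalues of a Newton tensor, so it holds for every $e$. For the second,
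replace $Q$ by its block diagonal part, which lies in $\Gamma_k$ by
convexity.

Multiply \eqref{mink} by $f^{-2(k-j)-1}\psi(y)$, with $\psi$ Lipschitz, and
integrate by parts. By \eqref{schouten},
$\widehat\nabla y=f^{-1}(y-1+Q)\widehat\nabla f$. Using the recursion for
Newton tensors, we obtain
\begin{multline}\label{ident}
\int_M\psi\Big[\mu_j+(y-1)\mu_{j-1}-\frac{4(k-j)+2}{n}\,y\alpha_{j-1}\Big]d\nu\\
+\int_M2y\psi'\Big[\frac{y-1}n\,\alpha_{j-1}
+\frac1j\Big(\mu_j-\frac{n-j}n\,\alpha_j\Big)\Big]d\nu=0 .
\end{multline}
This holds for $j<k$, and also for $j=k$ if $\psi=1$.

Suppose $n\geq4k-2$. By \eqref{newton},
$\frac{4(k-j)+2}n\alpha_{j-1}\leq\frac{4k-2}n\mu_{j-1}\leq\mu_{j-1}$ for
$1\le j\le k$. So \eqref{ident} with $\psi=1$ gives
$\int\mu_j\,d\nu\leq\int\mu_{j-1}\,d\nu$, and hence
$\int(\mu_k-1)\,d\nu\leq0$. Since $mE_k=v_k(g)\int(\mu_k-1)\,d\nu$ and $m>0$,
the claim follows.

There remain $k=2$ with $n=4,5$, and $k=3$ with $6\leq n\leq9$. By
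\eqref{binom}, $(-1)^{k-1}E_k$ is a positive multiple of
$\int y\Lambda_k\,d\nu$, where
$$
\Lambda_2=2\alpha_1+4-y,\qquad
\Lambda_3=5\alpha_2+(10-4y)\alpha_1+(y-3)^2+6 .
$$
These are positive where $y\leq y_0$, with $y_0=4$ for $k=2$ and $y_0=5/2$
for $k=3$. To treat the set $\{y>y_0\}$, put
$$
\delta=\frac{n-2k}{2(n-k)}\in\big[0,\tfrac14\big],\qquad
\ell=\int_1^{y/y_0}x^{-1-\delta}dx\leq\log\frac y{y_0}.
$$
Take $\psi=(1-\delta)y\ell$ for $y>y_0$ and $\psi=0$ otherwise. For $y>y_0$
we have $y\psi'=(1-\delta)(y+\psi)>0$. Use \eqref{ident} with $j=k-1$, insert
$\mu_{k-1}\geq\alpha_{k-1}/k$, and discard the nonnegative term
$2\delta^2y(y-1)\ell\alpha_{k-2}$. The result is
\begin{equation}\label{trade}
\int_{y>y_0}y\,\alpha_{k-1}\,d\nu\geq\int_{y>y_0}y\big[\gamma\alpha_{k-2}
+(1-\delta)(y-1)\ell\,(k\mu_{k-2}-2\alpha_{k-2})\big]d\nu,
\end{equation}
where $\gamma=(1-2\delta)(y-1)+(\delta(y+5)-3)\ell$.

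If $k=2$, \eqref{trade} allows us to replace $\Lambda_2$ by $2\gamma+4-y$ on
$\{y>4\}$. This equals $y+2-6\ell$ if $n=4$, and is at least
$\frac13(y+8)-3\ell$ if $n=5$. Both are positive because
$\ell\leq\log(y/4)\leq y/10$.

If $k=3$, put $\kappa=\alpha_2/\alpha_1$. Then $0<\kappa\leq\alpha_1$, and
\eqref{newton} gives
$(1-\delta)(3\mu_1-2\alpha_1)\geq\frac12(\alpha_1-\kappa)$. The function
$(x+2)^2x^{-5/4}$ has its minimum at $x=10/3$, where it exceeds $6$. So
$x^{-1-\delta}\geq6(x+2)^{-2}$ for $x\geq1$. Integration gives
$(y+5)\ell\geq2y-5$, and therefore $10-4y+4\gamma\geq3-12\ell$. Applying
\eqref{trade} to $4\alpha_2$, we may replace $\Lambda_3$ on $\{y>5/2\}$ by
$$
\big[\kappa+3-2(7-y)\ell\big](\alpha_1-\kappa)
+\big[\kappa^2+(3-12\ell)\kappa+(y-3)^2+6\big].
$$
The tangent line to $\log(2y/5)$ at $y=35/8$ gives
$\ell\leq\frac8{35}(y-1.9)$. Hence $(7-y)\ell\leq\frac32$, and the first
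bracket is positive. The tangent line at $y=7$ and the Cauchy--Schwarz
inequality give
$$
6\ell-\tfrac32\leq\tfrac67(y-3)+\tfrac54\leq\sqrt{(y-3)^2+6},
$$
since $\frac{36}{49}+\frac{25}{96}<1$. So the second bracket is nonnegative.
\end{proof}

At critical points of $\om$ the Weyl tensor does not contribute to
$v_j(\gh)$. The maximum principle, familiar for $\sigma_k$ in the negative
cone \cite{GV}, is therefore available.

\begin{proof}[Proof of Theorem~\ref{unique}]
Put $c=(-1)^kv_k(\gh)$ and $c_0=\binom nk|a|^k$. Where $d\om=0$,
Proposition~\ref{jacobi} gives
$$
(-1)^jv_j(\gh)=e^{-2j\om}\sigma_j\big(|a|I+g^{-1}\nabla^2\om\big).
$$
At a minimum of $\om$ this shows that $c\geq c_0e^{-2k\min\om}>0$. If $n=2k$,
then $c=c_0$ because $\cF_k$ is conformally invariant. Thus $\om\geq0$, and
equality of the volumes forces $\om=0$.

In the other cases, the hypothesis shows that at a maximum of $\om$ the
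matrix $|a|I+g^{-1}\nabla^2\om\leq|a|I$ lies in $\overline\Gamma_k$, where
$\sigma_k$ is monotone. So $c\leq c_0e^{-2k\max\om}$. Hence $\om$ is
constant, and therefore zero.
\end{proof}

\section{Positive Scalar Curvature}\label{positive}

The sine cone over $S^2\times S^3$ has a family of conformally related
Einstein metrics, along which the scale invariant quantity
$\cF_6\cdot\Vol$ is constant. We compute how this degeneracy is broken on
nearby smooth Einstein manifolds.

Let $g_2$ and $g_3$ be the round metrics on $S^2$ and $S^3$ with Einstein
constant $4$. B\"ohm \cite{Bo} constructed a sequence of smooth metrics on
$S^3\times S^3$ with $\Ric=5g$ and the following properties; see also
\cite[\S3.1]{GHP}. Away from two singular orbits,
$$
g=dt^2+h(t)^2\big(e^{6\phi(t)}g_2+e^{-4\phi(t)}g_3\big),
$$
with $t$ in an interval centered at $\pi/2$. The functions $h$ and $\phi$
are invariant under $t\mapsto\pi-t$. Along the sequence,
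$(h,\phi)\to(\sin t,0)$ locally uniformly on $(0,\pi)$.

The Einstein equations are
\begin{equation}\label{ode}
\begin{gathered}
h''+h=-6h\phi'^2,\qquad
h^2\phi''+5hh'\phi'=\tfrac45(e^{-6\phi}-e^{4\phi}),\\
h'^2+h^2=\tfrac15(2e^{-6\phi}+3e^{4\phi})+\tfrac32h^2\phi'^2 .
\end{gathered}
\end{equation}
We label the metrics by $\ep=\phi(\pi/2)\to0$. Here $\ep\neq0$, since
otherwise $g$ would be the singular sine cone. Put $s=|\ep|^{2/5}$, so that
$s^6=o(\ep^2)$ and $|\ep|s^{-2.1}\to0$. Define $G_\ep$ by
$$
h^5=\sin^5t\,\big(1+\ep^2G_\ep(\cot t)\big).
$$

\begin{proposition}\label{bohm}
For small $\ep$, the following hold on $[s,\pi-s]$ for every $j\geq0$:
\begin{equation}\label{est}
|\phi^{(j)}|\leq C_j|\ep|(\sin t)^{-2.1-j},\qquad
|G_\ep^{(j)}(\cot t)|\leq C_j(\sin t)^{j-4.2}.
\end{equation}
The rest of the manifold has volume $O(s^6)$. As $\ep\to0$, $G_\ep$ converges
in $C^\infty_{\rm loc}(\mathbb R)$ to a function $G$ with
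\begin{equation}\label{K}
K:=\frac1{6!}\int_{-\infty}^\infty\frac{G^{(6)}(z)}{\sqrt{1+z^2}}\,dz
=\frac{128\pi}{\sinh2\pi}>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $N^2=(h\phi'+2\phi)^2+4\phi^2$. While $N$ is small and $h'$ is bounded,
the second equation of \eqref{ode} gives
$$
hN'/N=-2+O(|1-h'|+N).
$$
Consider the largest interval $[t_0,\pi/2]\subset[s,\pi/2]$ on which $N$,
$|h/\sin t-1|$ and $|h'-\cos t|$ are at most $\eta$. If the constant $\eta$
is small enough, then $N'/N\geq-2.1/t-C$ there, so $N\leq C|\ep|t^{-2.1}$.
The third equation gives $h(\pi/2)=1+O(\ep^2)$. The first then gives
$$
|h/\sin t-1|+|h'-\cos t|\leq C\ep^2t^{-4.2}.
$$
These bounds are $o(1)$ for $t\geq s$, so $t_0=s$ for small $\ep$.
Differentiating \eqref{ode} and using the symmetry proves \eqref{est}. For
$t\leq s$, concavity of $h$ gives $h'\geq\frac12$ and $h\leq2s$, which proves
the volume bound.

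By smooth dependence on initial data, $G_\ep\to G$ and $\phi/\ep\to\psi$,
where $\psi$ solves the linearized equation. Set $z=\cot t=\sinh\xi$ and let
dots denote $\xi$-derivatives. Then
$$
\ddot\psi-4\tanh\xi\,\dot\psi+8\psi=0,\quad\psi(0)=1,\quad\dot\psi(0)=0,
\qquad G''(z)=-30\sech^2\!\xi\;\dot\psi^2 .
$$
The solution is
$\psi=\frac15[(4+\cosh2\xi)\cos2\xi-3\sinh2\xi\sin2\xi]$. With $x=\tanh\xi$,
$$
\dot\psi=-\tfrac85\,Y\cosh^2\xi,\qquad
Y=x\cos2\xi+2\sin2\xi=\operatorname{Re}\big[e^{2i\xi}(x-2i)\big].
$$
We have $\pa_z^4(1+z^2)^{-1/2}=24\,P_4(x)\sech^5\xi$, where $P_4$ is the
Legendre polynomial. Four integrations by parts, justified by \eqref{est},
give
$$
K=-\frac{64}{25}\int_{-1}^1Y^2P_4\,dx
=-\frac{32}{25}\operatorname{Re}\int_{-1}^1e^{4i\xi}(x-2i)^2P_4\,dx .
$$
In the second step we used that $x^2+4$ is orthogonal to $P_4$.

Let $M_j=\int_{\mathbb R} e^{4i\xi}\sech^{2j}\!\xi\,d\xi$, so that
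$M_1=4\pi/\sinh2\pi$. Integration by parts gives
$M_{j+1}=\frac{4j^2+16}{2j(2j+1)}M_j$ and
$$
\int_{\mathbb R} e^{4i\xi}(x-2i)^2\sech^{2j}\!\xi\,d\xi
=\Big(\frac8j-3\Big)M_j-M_{j+1}.
$$
For $j=1,2,3$ this equals $\frac53M_1$, $-2M_1$ and $-\frac{176}{21}M_1$.
Since $P_4=1-5\sech^2\xi+\frac{35}8\sech^4\xi$, we get
$K=-\frac{32}{25}(\frac53+10-\frac{110}3)M_1=32M_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Fix $b\in[0,1)$ and put $\lambda=\frac12(1-b^2)$. Choose a smooth
nondecreasing function $\chi$ with $\chi(x)=0$ for $x\leq1$, $\chi(x)=1$ for
large $x$, and $x\chi'(x)\leq\lambda/4$. Set
$$
\gh=u^{-2}g,\qquad u(t)=1+b\int_{\pi/2}^t\chi(s^{-1}\sin t')\sin t'\,dt' .
$$
The function $u$ is locally constant outside $[s,\pi-s]$. It equals
$u_b=1-b\cos t$ outside a set of volume $O(s^6)$.

We first check the sign conditions. By \eqref{schouten},
$\gh^{-1}\Ph=u\,g^{-1}\nabla^2u+\frac12(u^2-u'^2)I$. By \eqref{est}, the
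Hessian of $u$ has radial eigenvalue $b(\chi+x\chi')\cos t$, with
$x=s^{-1}\sin t$, and tangential eigenvalues $b\chi\cos t+o(1)$. So up to a
uniform error $o(1)$, the eigenvalues of $\gh^{-1}\Ph$ equal $\lambda$ where
$\chi=1$. In the remaining regions near $t=0$ and $t=\pi$ they are at least
$\frac12(1-b)^2$ and $\lambda/2$ respectively. They are also uniformly
bounded.

By \eqref{ode} and \eqref{est}, the $j$-th $t$-derivative of
$W(\cdot,\pa_t,\cdot,\pa_t)$ is $O(|\ep|(\sin t)^{-4.1-j})$ on $[s,\pi-s]$.
Each Taylor coefficient of $\theta(\rho)$ is $O(\sin t)$. Hence each Taylor
coefficient of $\cR(\rho)$ is $O(|\ep|s^{-2.1})=o(1)$ there, and elsewhere
$\cR=0$. By Proposition~\ref{jacobi}, $v_j(\gh)$ and $T_j(\gh)$ differ by
$o(1)$ from the symmetric functions and Newton tensors of $\gh^{-1}\Ph$. So
for small $\ep$ all the sign conditions hold, and $v_6(\gh)$ is uniformly
bounded.

Where $u=u_b$, the vector $e$ is an eigenvector of $\gh^{-1}\Ph$ with
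eigenvalue exactly $\lambda$. Thus $Ae=(1+\lambda\rho)e$ and
$v(\rho)=(1+\lambda\rho)w(\rho)$. In \eqref{w} we have
$J(\theta)=h(t+\theta)^5/h(t)^5$ and
$$
S^{1/2}e^{i(t+\theta)}=e^{it}\Big(1+\frac\rho2(u+iu')^2\Big)
=(1+\lambda\rho)e^{it}-\rho bu_b .
$$
Consequently
$$
h^5v(\rho)=(1+\lambda\rho)^6\sin^5t\left[1+\ep^2G_\ep\Big(\cot t
-\frac{\rho\,bu_b}{(1+\lambda\rho)\sin t}\Big)\right].
$$
This also holds for $b=0$, when $\gh=g$. Take the coefficient of $\rho^6$ and
integrate, omitting the constant factor $\Vol(S^2\times S^3)$. By
\eqref{est} and dominated convergence,
$$
\cF_6(\gh)=\lambda^6V_b+\ep^2K_b+o(\ep^2),\qquad
\Vol(\gh)=V_b+\ep^2U_b+o(\ep^2),
$$
where
\begin{gather*}
V_b=\int_0^\pi u_b^{-6}\sin^5t\,dt=(2\lambda)^{-3}V_0,\qquad
U_b=\int_0^\pi u_b^{-6}\,G(\cot t)\sin^5t\,dt,\\
K_b=\sum_{j=0}^6\frac{(-b)^j}{j!}\int_0^\pi
\Big(\frac\lambda{u_b}\Big)^{6-j}G^{(j)}(\cot t)(\sin t)^{5-j}\,dt .
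\end{gather*}
The value of $V_b$ follows because $u_b^{-2}g_{S^6}$ has constant curvature
$2\lambda$. Therefore
$$
\cF_6(\gh)\Vol(\gh)=\frac{V_0^2}{64}+\ep^2\,V_b\,(K_b+\lambda^6U_b)+o(\ep^2).
$$

Now let $b\to1$ in the coefficient of $\ep^2$. Since $\lambda\leq u_b$, the
integrands of $K_b$ and $\lambda^6U_b$ are bounded by $C(\sin t)^{0.8}$.
Hence $\lambda^6U_b\to0$ and $K_b\to K$, while $V_b\to\infty$. By \eqref{K},
the coefficient tends to $+\infty$. Fix $b$ for which it exceeds its value
at $b=0$. Then $\cF_6(\gh)\Vol(\gh)>\cF_6(g)\Vol(g)$ for all but finitely
many metrics in the sequence. Rescaling $g$ and $\gh$ to unit volume
finishes the proof.
\end{proof}

\begin{thebibliography}{ISTY}

\bibitem[An]{An} M. Anderson, {\it $L^2$ curvature and volume
renormalization of AHE metrics on 4-manifolds}, Math. Res. Lett. {\bf 8}
(2001).

\bibitem[Bo]{Bo} C. B\"ohm, {\it Inhomogeneous Einstein metrics on
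low-dimensional spheres and other low-dimensional spaces}, Invent. Math.
{\bf 134} (1998), 145--176.

\bibitem[BV]{BV} S. Brendle and J. Viaclovsky, {\it A variational
characterization for $\sigma_{n/2}$}, Calc. Var. PDE {\bf 20} (2004).

\bibitem[CW]{CW} J. S. Case and Y. Wang, {\it Boundary operators associated
to the $\sigma_k$-curvature}, Adv. Math. {\bf 337} (2018).

\bibitem[CF]{CF} S.-Y. A. Chang and H. Fang, {\it A class of variational
functionals in conformal geometry}, Int. Math. Res. Not. (2008).

\bibitem[CFG]{CFG} S.-Y. A. Chang, H. Fang and C. R. Graham, {\it A note on
renormalized volume functionals}, arXiv:1211.6422.

\bibitem[Ch]{Ch} S.-y. S. Chen, {\it Conformal deformation on manifolds with
boundary}, Geom. Funct. Anal. {\bf 19} (2009).

\bibitem[FG]{FG} C. Fefferman and C. R. Graham, {\it The Ambient Metric},
Ann. of Math. Studies 178, Princeton University Press, 2012.

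\bibitem[GHP]{GHP} G. W. Gibbons, S. A. Hartnoll and C. N. Pope, {\it Bohm
and Einstein--Sasaki metrics, black holes and cosmological event horizons},
arXiv:hep-th/0208031.

\bibitem[G1]{G1} C. R. Graham, {\it Volume and area renormalizations for
conformally compact Einstein metrics}, arXiv:math/9909042.

\bibitem[G2]{G2} C. R. Graham, {\it Extended obstruction tensors and
renormalized volume coefficients}, Adv. Math. {\bf 220} (2009).

\bibitem[GW]{GW} P. Guan and G. Wang, {\it Geometric inequalities on locally
conformally flat manifolds}, Duke Math. J. {\bf 124} (2004).

\bibitem[GMS]{GMS} C. Guillarmou, S. Moroianu and J.-M. Schlenker, {\it The
renormalized volume and uniformisation of conformal structures},
arXiv:1211.6705.

\bibitem[GS1]{GS1} M. Gursky and J. Streets, {\it A formal Riemannian
structure on conformal classes and uniqueness for the $\sigma_2$-Yamabe
problem}, arXiv:1603.07005.

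\bibitem[GS2]{GS2} M. Gursky and J. Streets, {\it Variational structure of
the $v_{n/2}$-Yamabe problem}, arXiv:1611.00322.

\bibitem[GV]{GV} M. Gursky and J. Viaclovsky, {\it Fully nonlinear equations
on Riemannian manifolds with negative curvature}, Indiana Univ. Math. J.
{\bf 52} (2003).

\bibitem[ISTY]{ISTY} C. Imbimbo, A. Schwimmer, S. Theisen and
S. Yankielowicz, {\it Diffeomorphisms and holographic anomalies}, Class.
Quantum Grav. {\bf 17} (2000).

\bibitem[V]{V} J. Viaclovsky, {\it Conformal geometry, contact geometry, and
the calculus of variations}, Duke Math. J. {\bf 101} (2000).

\bibitem[W]{W} W. Wu, {\it Rigidity, sharp inequalities, and stability for
$\sigma_2$-curvature by a reference curvature technique}, arXiv:2609.10523.

\end{thebibliography}

\end{document}
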